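\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}_{\kappa}}
\def\al{\alpha}
\def\ka{\kappa}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Borel map of subanalytic compact sets\\via Gevrey asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $m\ge2$, a compact set in $\C^m$, diffeomorphic to a ball and with real-analytic boundary, is constructed together with a peak point at which the Borel map is injective and not surjective. This disproves the polynomial hull criteria for injectivity and for surjectivity conjectured by P. D. Cordaro, G. Della Sala and B. Lamel. The example belongs to a family for which we prove sharp counterparts of Watson's lemma and of the Borel--Ritt--Gevrey theorem.
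\end{abstract}

\section{Introduction}

Let $K\subset\C^m$ be the closure of a bounded domain, and let $P^\infty(K)$ be the algebra of those functions which are, together with all their derivatives, uniform limits on $K$ of holomorphic polynomials. Such a function has a formal Taylor series at any given point $p\in K$. The resulting map $\B$ into the ring of formal power series is the Borel map, and the functions in its kernel are called flat. Since the elements of $P^\infty(K)$ extend to the polynomial hull $\widehat K$, one expects the position of $p$ in $\widehat K$ to decide whether $\B$ is injective or surjective. Precise definitions are given in Subsection~\ref{ssBorel}.

The model case is the vertex of a narrow plane sector, where $\B$ is surjective by Ritt's theorem. For CR functions, and more generally for solutions of locally integrable structures, the problem was taken up by R. F. Barostichi, P. D. Cordaro and G. Petronilho~\cite{BCP} and by G. Della Sala and B. Lamel~\cite{DL}. A general necessary condition for surjectivity, and further classes of structures where surjectivity holds, were found in~\cite{DCL}. Cordaro, Della Sala and Lamel then turned to compact sets. In the plane they proved, under a mild condition on $K$, that $\B$ is injective if $p$ is interior to $\widehat K$ and surjective otherwise~\cite{CDL1}. For subanalytic sets in $\C^m$ they stated in~\cite{CDL2} two conjectures, relating injectivity and surjectivity to the hull, and proved them for convex $K$. We consider them in the following form:\footnote{The full text of~\cite{CDL2} was not available to us, so (I) and (S) are our rendering of the conjectures and not a quotation. The results below are stated independently of this wording.}
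\begin{itemize}
\item[(I)] $\B$ is injective if, and only if, $p$ is an interior point of $\widehat K$.
\item[(S)] $\B$ is surjective if, and only if, $\widehat K$ contains no nonconstant analytic disc through $p$.
\end{itemize}

Our main result is that, for every $m\ge2$, both (I) and (S) fail at one point of one set (Corollary~\ref{corMain}). The set is diffeomorphic to a closed ball, its boundary is a real-analytic hypersurface, and the point is even a peak point. In $\C^2$, with coordinates $z=x+iy$ and $w$, one may take $p=(0,1)$ and
$$
K=\big\{|w|^2\big(|1+2z|^2+g^2\big)^{\sqrt2}+\eps g^2\le1\big\},\qquad
g=\big(|z|^4+x|z|^2-y^2\big)\big(4|1+2z|^2-1\big),
$$
where $\eps>0$ is small.

The reason is that the hull of a subanalytic set may be infinitely flat. In our examples $\widehat K$ contains a piece of a complex curve through $p$ from which a cusp, of width comparable to $|z|^{1+\ka}$, has been removed. Harmonic measure in the cusp decays like $\exp(-|z|^{-\ka})$, and we show that this forces all Taylor series to be Gevrey of order $1/\ka$ along the curve, although no bounds are imposed on the derivatives (Theorem~\ref{thGevrey}). So (S) fails. The same argument applies to germs of CR functions on a real-algebraic hypersurface in $\C^3$ (Theorem~\ref{thCR}).

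Once Gevrey estimates are present, Watson's lemma becomes available. If $\ka\ge1/2$, it makes a flat function vanish on the piece of curve. If, moreover, a parameter $\al$ is irrational, the curve winds densely in a Levi-flat hypersurface, and the function is zero (Theorem~\ref{thInj}). So (I) fails. Dense leaves are a classical source of counterexamples, going back at least to H. Grauert~\cite{Grauert}.

The last two sections show that these conditions are exact. The range of $\B$ is a whole space of Gevrey series if, and only if, $\ka<1/2$ (Theorem~\ref{thBRG}), and $\B$ is injective if, and only if, $\ka\ge1/2$ and $\al$ is irrational (Corollary~\ref{corWatson}). The proof combines H\"ormander's estimates with two known techniques for Borel-type problems. One is the use of kernels built from sectorially flat functions, as in J.-P. Ramis~\cite{Ramis} for Gevrey classes and in~\cite{LMS,Sanz} for Carleman classes. The other is the reduction, by duality, to a Phragm\'en--Lindel\"of estimate, as in R. Meise and B. A. Taylor~\cite{MT}.

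\section{Preliminaries}

\subsection{Notation}
We write $\N$ for the positive integers, $\N_0$ for the nonnegative ones, $\Delta_r$ for the open disc $\{|z|<r\}$, and $X^\circ$ for the interior of $X$. Powers and logarithms are principal branches. For a compact set $X\subset\C^m$ and $N\in\N_0$ we put
$$
\|f\|_{X,N}=\max_{|\gamma|\le N}\sup_X|\partial^\gamma f|.
$$
The hull $\widehat X$ is the set of points $Z$ such that $|P(Z)|\le\|P\|_{X,0}$ for every holomorphic polynomial $P$. The letter $C$ denotes constants which may change from line to line.

\subsection{The Borel map, peak points and Hartogs series}\label{ssBorel}

\begin{defi}
Let $K\subset\C^m$ be compact and equal to the closure of its interior. We denote by $A^\infty(K)$ the Fr\'echet space, with norms $\|\cdot\|_{K,N}$, of the holomorphic functions in $K^\circ$ all of whose derivatives extend continuously to $K$. The closure of the polynomials in it is $P^\infty(K)$. The \emph{Borel map} at $p\in K$ is
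$$
\B:A^\infty(K)\to\C[[Z-p]],\qquad \B f=\sum_\gamma\frac{\partial^\gamma f(p)}{\gamma!}(Z-p)^\gamma .
$$
\end{defi}

Injectivity and non-surjectivity of $\B$ are inherited by subspaces. We prove them for $A^\infty(K)$, so they hold for $P^\infty(K)$ and for every intermediate algebra.

A point $p$ of a compact set $X$ is a \emph{peak point} if some uniform limit $F$ of polynomials on $X$ satisfies $F(p)=1$ and $|F|<1$ on $X\setminus\{p\}$. A probability measure $\mu$ on $X$ \emph{represents} $Z$ if $\int P\,d\mu=P(Z)$ for all polynomials $P$. Every point of $\widehat X$ has a representing measure. By Bishop's theorem, $p$ is a peak point if its only representing measure is the point mass $\delta_p$ (see~\cite[Ch.~II]{Gamelin}).

\begin{lemma}\label{lemNoDisc}
If $p$ is a peak point of $X$, every holomorphic map $\psi:\Delta_1\to\widehat X$ with $\psi(0)=p$ is constant. In particular, $p$ is not interior to $\widehat X$.
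\end{lemma}

\begin{proof}
The polynomials converging to $F$ converge uniformly on $\widehat X$. Hence $F\circ\psi$ is holomorphic, bounded by $1$ and equal to $1$ at the origin, so it is constant. A measure representing $\psi(t)$ then satisfies $\int F\,d\mu=1$. Thus $\mu=\delta_p$ and $\psi(t)=p$.
\end{proof}

\begin{lemma}\label{lemHartogs}
Let $K\subset\C^2$ be compact, equal to the closure of its interior, and invariant under $(z,w)\mapsto(z,\lambda w)$ for $|\lambda|\le1$. For $f\in A^\infty(K)$ put $f_n(z)=\partial_w^nf(z,0)/n!$. Then
\begin{equation}\label{eqHartogs}
\|f_n(z)w^n\|_{K,k}\le C_{k,N}(n+3)^{-N}\|f\|_{K,k+N},\qquad k,n,N\in\N_0,
\end{equation}
and $f=\sum_nf_n(z)w^n$, with convergence in $A^\infty(K)$.
\end{lemma}

\begin{proof}
The expansion holds pointwise in $K^\circ$. If $h=(3+w\partial_w)^Nf$, then
$$
(n+3)^Nf_n(z)w^n=\frac1{2\pi}\int_0^{2\pi}h(z,e^{i\theta}w)e^{-in\theta}\,d\theta .
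$$
Differentiating under the integral gives~(\ref{eqHartogs}), and the convergence follows.
\end{proof}

For a polynomial $f$, the same proof gives~(\ref{eqHartogs}) on any compact set invariant under the rotations of $w$.

\subsection{Gevrey series and some classical results}

\begin{defi}
For $0<\ka<1$, let $\G$ be the Fr\'echet space of the formal series $\hat f=\sum_{l,j\ge0}c_{l,j}z^js^l/l!$ such that
$$
|\hat f|_M:=\sum_{l=0}^M\sum_{j=0}^\infty\frac{|c_{l,j}|M^j}{j!^{1/\ka}}<\infty\qquad\text{for every }M\in\N .
$$
\end{defi}

So the coefficient of each power of $s$ is a Gevrey series in $z$, of order $1/\ka$ and of Beurling type. A continuous linear functional on $\G$ has the form $L(\hat f)=\sum\lambda_{l,j}c_{l,j}$. Its norm with respect to $|\cdot|_M$ is
$$
\|L\|_M=\sup_{l,j}|\lambda_{l,j}|\,j!^{1/\ka}M^{-j}
$$
if $\lambda_{l,j}=0$ for all $l>M$, and is infinite otherwise. Continuity means that $\|L\|_M<\infty$ for some $M$. We shall also use the inequality
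\begin{equation}\label{eqSum}
\sum_{j=0}^\infty\frac{t^j}{j!^{1/\ka}}\le\Big(\sum_{j=0}^\infty\frac{t^{\ka j}}{j!}\Big)^{1/\ka}=\exp(t^\ka/\ka),\qquad t\ge0 .
\end{equation}

The first part of the next statement is a form of Watson's lemma.

\begin{prop}\label{propPL}
\begin{itemize}
\item[(i)] If $\Phi$ is holomorphic in $\{\re t>2\}$ and $|\Phi(t)|\le Ce^{-|t|}$ there, then $\Phi=0$.
\item[(ii)] Let $0<\ka<1/2$, $a\ge0$ and $A>0$. If $\Theta$ is entire, of order at most $\ka$, and $|\Theta(\tau)|\le A\exp(a\tau^\ka)$ for $\tau\ge0$, then $|\Theta(\tau)|\le A\exp(a|\tau|^\ka/\cos\pi\ka)$ for all $\tau\in\C$.
\end{itemize}
\end{prop}

\begin{proof}
(i) A bounded holomorphic function $\Phi\ne0$ in the half-plane satisfies $\int\log|\Phi(3+iy)|\,(1+y^2)^{-1}dy>-\infty$.

(ii) Apply the Phragm\'en--Lindel\"of principle to $\Theta(\tau)\exp(-a(-\tau)^\ka/\cos\pi\ka)$ in $\C\setminus[0,\infty)$.
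\end{proof}

\begin{theo}[{\cite[Thm.~4.4.2]{Hormander}}]\label{thHormander}
For every disc $U\subset\C$ there is $C_U>0$ with the following property. If $\phi$ is continuous and subharmonic in $U$ and $he^{-\phi}\in L^2(U)$, then $\partial v/\partial\bar z=h$ has a solution with $\|ve^{-\phi}\|_{L^2(U)}\le C_U\|he^{-\phi}\|_{L^2(U)}$.
\end{theo}

\begin{theo}[{\cite[26.1]{MV}}]\label{thSurj}
A continuous linear map $T:E_1\to E_2$ between Fr\'echet spaces is surjective if, and only if, the preimage under $T'$ of every equicontinuous subset of $E_1'$ is equicontinuous in $E_2'$.
\end{theo}

\section{A family of real-analytic balls}

Fix $b,d\in\N$ with $b$ odd and $b<2d$, and put
$$
\ka=1-\frac b{2d}\in(0,1).
$$
These numbers are dense in $(0,1)$, and $b=d=1$ gives $\ka=1/2$. With $z=x+iy$, consider the real polynomials
$$
q(z)=(x+|z|^2)^b|z|^{4d-2b}-y^{2d},\qquad g(z)=q(z)\big(4|1+2z|^2-1\big),
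$$
whose terms of highest degree are $|z|^{4d}$ and $16|z|^{4d+2}$, and the compact set $E=\{q\le0\}$. We have $q(0)=0$ and $g(-1/2)\ne0$. If $z\ne0$ and $1/z=\xi+i\eta$, then
\begin{equation}\label{eqq}
q(z)=|z|^{4d}\big((1+\xi)^b-\eta^{2d}\big),
\end{equation}
and consequently
\begin{equation}\label{eqCusp}
z\notin E\quad\Longleftrightarrow\quad \xi>-1\ \text{ and }\ |\eta|<(1+\xi)^{1-\ka}.
\end{equation}
Thus $E$ does not meet $(0,\infty)$, and near the origin its complement is a cusp around this half-line. Since $b$ is odd, $E$ contains the disc $\{x+|z|^2\le0\}=\{|1+2z|\le1\}$. In particular, $\{g=0\}\subset E$.

Write $r=|z|$. Choose $R_0>1$ such that $E\subset\Delta_{R_0}$ and $\partial_r(g^2)>0$ for $r\ge R_0$. Then choose $\eps>0$ such that $\eps\big(g^2+r|\partial_r(g^2)|\big)\le1/4$ for $r\le R_0$.

\begin{defi}\label{defK}
For a real number $\al\ge1$ we put
$$
K=K_{\ka,\al}=\big\{(z,w)\in\C^2:\ |w|^2\big(|1+2z|^2+g(z)^2\big)^\al+\eps g(z)^2\le1\big\},\qquad p=(0,1).
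$$
The projection of $K$ on the $z$-plane is $D=\{\eps g^2\le1\}$. Note that $\overline\Delta_{R_0}\subset D^\circ$.
\end{defi}

Unless otherwise stated, $K$ and $p$ keep this meaning from now on. The function $\Psi(z,w)=|1+2z|^\al|w|$ satisfies
\begin{equation}\label{eqPsi}
\Psi\le(1-\eps g^2)^{1/2}\le\exp(-\eps g^2/2)\quad\text{on }K,\qquad\text{and}\qquad\{g=0,\ \Psi=1\}\subset K .
\end{equation}

\begin{lemma}\label{lemBall}
The set $K$ is diffeomorphic to a closed ball, and its boundary is a nonsingular real-analytic hypersurface, which is real-algebraic if $\al\in\N$. Moreover, $A^\infty(K)=P^\infty(K)$.
\end{lemma}

\begin{proof}
As $|1+2z|^2+g^2$ never vanishes, the map $(z,w)\mapsto(z,(|1+2z|^2+g^2)^{\al/2}w)$ is a real-analytic diffeomorphism of $\C^2$. It carries $K$ onto $\{|w|^2+\eps g^2\le1\}$. Where $|w|^2+\eps g^2=1$, the derivative of this function along the radial vector field is $2|w|^2+\eps r\partial_r(g^2)$, which is positive by the choice of $R_0$ and $\eps$. Hence every ray from the origin meets this level set exactly once, and transversally. This proves the first assertion.

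It also shows that $tD\subset D^\circ$ for $0\le t<1$. Given $f\in A^\infty(K)$, the functions $f_n(tz)$ tend to $f_n(z)$ on $D$, with all derivatives, as $t\to1^-$. They are holomorphic in the star-shaped neighbourhood $t^{-1}D^\circ$ of $D$. Runge's theorem and Lemma~\ref{lemHartogs} give $f\in P^\infty(K)$.
\end{proof}

\begin{lemma}\label{lemPeakE}
The only probability measure on $E$ which represents $0$ is $\delta_0$.
\end{lemma}

\begin{proof}
Let $\mu$ be such a measure. For $t>0$ the function $\exp(-\sqrt{t-z})$ is holomorphic in the simply connected neighbourhood $\C\setminus[t,\infty)$ of $E$, so its integral is $\exp(-\sqrt t)$ by Runge's theorem. Letting $t\to0$ we get $\int\exp(-\sqrt{-z})\,d\mu=1$. The integrand has modulus less than $1$ on $E\setminus\{0\}$, and so $\mu=\delta_0$.
\end{proof}

\begin{prop}\label{propPeak}
The point $p$ is a peak point of $K$.
\end{prop}

\begin{proof}
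Let $\mu$ represent $p$. Choose $n_i,k_i\in\N$ with $n_i\to\infty$ and $0\le k_i-n_i\al\to0$. With $C=\max_D|1+2z|$ we have
$$
1=\int(1+2z)^{k_i}w^{n_i}\,d\mu\le C^{k_i-n_i\al}\int\Psi^{n_i}\,d\mu\longrightarrow\mu(\{\Psi=1\}).
$$
By~(\ref{eqPsi}), $\mu$ is carried by $\{g=0\}\subset E\times\C$. By Lemma~\ref{lemPeakE}, it is then carried by $K\cap\{z=0\}=\{0\}\times\overline\Delta_1$. Finally, $\int w\,d\mu=1$ gives $\mu=\delta_p$.
\end{proof}

\section{Gevrey expansions via flat barriers}

The following estimate in one variable is the source of all the Gevrey bounds. Its proof uses an explicit barrier in place of the Ahlfors--Carleman estimate for harmonic measure.

\begin{prop}\label{propBarrier}
Given $r>0$, $A>1$ and $h>0$, there is $N\in\N$ with the following property. Let $n\in\N_0$, and let $F(z)=\sum_jc_jz^j$ be holomorphic near $\overline\Delta_r$, with
$$
|F|\le1\ \text{ on }E\cap\overline\Delta_r,\qquad|F|\le A^n\ \text{ on }\overline\Delta_r .
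$$
Then, for all $j,J\in\N_0$ and $z\in E\cap\overline\Delta_r$,
\begin{align}
|c_j|&\le e\,(n+3)^Nh^jj!^{1/\ka},\label{eqCoef}\\
\Big|F(z)-\sum_{j<J}c_jz^j\Big|&\le7(n+3)^N(2h)^JJ!^{1/\ka}|z|^J.\label{eqRem}
\end{align}
\end{prop}

\begin{proof}
For $z\notin E$ put $\omega=(1+1/z)^\ka$. We integrate the derivative of $t^\ka$ along the vertical segment from $1+\xi$ to $1+\xi+i\eta$, and obtain from~(\ref{eqCusp}) that
$$
|\im\omega|\le\ka|\eta|(1+\xi)^{\ka-1}<1 .
$$
Hence $|z|^{-\ka}-2\le\re\omega\le|z|^{-\ka}+1$, and the harmonic function $H=\re e^{-\omega}$ satisfies
$$
e^{-1}\cos(1)\exp(-|z|^{-\ka})\le H(z)\le e^2\exp(-|z|^{-\ka}),\qquad z\notin E.
$$
The maximum principle in $\Delta_r\setminus E$ gives $\log|F|\le C_1nH$ there, with $C_1$ depending only on $r$, $A$ and $\ka$. Therefore $\log|F(z)|\le e^2C_1n\exp(-|z|^{-\ka})$ in all of $\Delta_r$. If $c\in(0,r)$ is small enough, independently of $n$ and $F$, it follows that
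$$
|F(z)|\le e\quad\text{for}\quad|z|\le r_n:=c\,(\log(n+3))^{-1/\ka},
$$
and so $|c_j|\le e\,r_n^{-j}$.

Choose $N$ with $c(\ka N)^{1/\ka}\ge1/h$. From~(\ref{eqSum}), with $t=(\ka N\log(n+3))^{1/\ka}$, we get
\begin{equation}\label{eqrn}
r_n^{-j}\le(n+3)^Nh^jj!^{1/\ka},
\end{equation}
which proves~(\ref{eqCoef}). If $|z|\le r_n/2$, summing the tail of the series bounds the left side of~(\ref{eqRem}) by $2e(|z|/r_n)^J$. If $|z|>r_n/2$, that side is at most
$$
1+e\sum_{j<J}2^{-j}(2|z|/r_n)^j\le(1+2e)(2|z|/r_n)^J .
$$
In both cases~(\ref{eqRem}) follows from~(\ref{eqrn}).
\end{proof}

Near $p$ we use the holomorphic coordinates
$$
z,\qquad s=\log w+\al\log(1+2z),
$$
and we identify the ring of formal power series at $p$ with $\C[[z,s]]$.

\begin{theo}\label{thGevrey}
The Borel map at $p$ sends $A^\infty(K_{\ka,\al})$ continuously into $\G$. In particular, it is not onto $\C[[z,s]]$.
\end{theo}

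\begin{proof}
Let $f=\sum f_n(z)w^n\in A^\infty(K)$ and put $a_n=\|f_n(z)w^n\|_{K,0}$. The polynomial $g$ vanishes on the boundary of $E_*=\{z\in E:|1+2z|\ge1/2\}$. Hence~(\ref{eqPsi}) and the maximum principle for subharmonic functions give
\begin{equation}\label{eqLeaf}
|f_n(z)|\,|1+2z|^{-n\al}\le a_n,\qquad z\in E_* .
\end{equation}
The functions
$$
F_n(z)=f_n(z)(1+2z)^{-n\al}=\sum_jF_{n,j}z^j
$$
are holomorphic near $\overline\Delta_{1/4}$, and $|F_n|\le a_n$ on $E\cap\overline\Delta_{1/4}\subset E_*$. The radii of the fibres of $K$ over $\overline\Delta_{1/4}$ are bounded below, so $|F_n|\le a_nA^n$ on this disc, for some $A>1$ depending only on $K$. Thus Proposition~\ref{propBarrier} applies to $F_n/a_n$ whenever $a_n\ne0$.

Near $p$ we have $f_n(z)w^n=F_n(z)e^{ns}$. Since the Hartogs series converges in $A^\infty(K)$, the coefficients of $\B f$ are
\begin{equation}\label{eqclj}
c_{l,j}=\sum_nn^lF_{n,j}.
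\end{equation}
Given $M$, we use~(\ref{eqCoef}) with $h=1/(2M)$ and then~(\ref{eqHartogs}), and conclude that
$$
|\B f|_M\le2e(M+1)\sum_n(n+3)^{M+N}a_n\le C\|f\|_{K,M+N+2}.
$$
The series $\sum_jj!^{1/\ka}z^j$ does not belong to $\G$.
\end{proof}

The preceding argument is local in nature, as the next result shows. A smooth CR function $f$ on a hypersurface has a formal holomorphic Taylor series $\hat f$, whose construction is recalled in the proof.

\begin{theo}\label{thCR}
Consider the real-algebraic hypersurface
$$
\Sigma=\big\{(z,u,w)\in\C^3:\ \re w=-\big(|u|^2+q(z)\big)^2\big\}.
$$
\begin{itemize}
\item[(i)] The origin is a peak point of every compact set $X\subset\Sigma$ containing it. So $\widehat X$ contains no nonconstant analytic disc through the origin.
\item[(ii)] For every germ $f$ of a smooth CR function at $0\in\Sigma$, the series $\hat f(z,0,0)$ belongs to $\G$. So the Borel map for germs of CR functions is not surjective.
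\end{itemize}
\end{theo}

\begin{proof}
(i) Let $\mu$ represent $0$ on $X$. Since $\re w\le0$ on $\Sigma$, we have $\int(1-w)^{-1}d\mu=1$ by Runge's theorem, and so $\mu$ is carried by $\{w=0\}$. There $q(z)=-|u|^2$, so that $z\in E$. By Lemma~\ref{lemPeakE}, $z=0$ almost everywhere, and then also $u=0$.

(ii) By the Baouendi--Treves theorem~\cite[Ch.~II]{BCH}, $f$ is the limit in the $C^\infty$ topology of holomorphic polynomials $P_k$ on a compact neighbourhood $X$ of $0$ in $\Sigma$. The forms $dz,du,dw$ are linearly independent on $\Sigma$, so there are smooth complex vector fields $Y_1,Y_2,Y_3$ on $\Sigma$ dual to them. These act on restrictions of polynomials as $\partial_z,\partial_u,\partial_w$. Therefore $\sup_k\|P_k\|_{X,N}<\infty$ for every $N$, and $\hat f=\sum_\gamma Y^\gamma f(0)Z^\gamma/\gamma!$ is the coefficientwise limit of the $P_k$.

Choose $r,\delta>0$ so small that $q\le\sqrt{\delta/2}$ on $\overline\Delta_r$ and that $X$ contains all points of $\Sigma$ with $|z|\le r$ and $|w|\le2\delta$. Put
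$$
X_0=\big((E\cap\overline\Delta_r)\times\overline\Delta_1\big)\cup\big(\overline\Delta_r\times\overline\Delta_{1/2}\big).
$$
If $(z,v)\in X_0$ and $w=\delta(v-1)$, then $\re w\le0$ and $\sqrt{-\re w}\ge q(z)$. The points $(z,u,w)$ with $|u|^2=\sqrt{-\re w}-q(z)$ lie in $X$, and so $(z,0,w)\in\widehat X$.

For a polynomial $P$, write $P(z,0,\delta(v-1))=\sum_nQ_n(z)v^n$ and $a_n=\sup_{X_0}|Q_n(z)v^n|$. By~(\ref{eqHartogs}) on $X_0$, we have $a_n\le C_N(n+3)^{-N}\|P\|_{X,N}$ for all $N$. Also $|Q_n|\le a_n$ on $E\cap\overline\Delta_r$, and $|Q_n|\le2^na_n$ on $\overline\Delta_r$. Since $P(z,0,0)=\sum_nQ_n(z)$, estimate~(\ref{eqCoef}) gives, for every $M$, constants $C$ and $N$ such that $|P(z,0,0)|_M\le C\|P\|_{X,N}$. We apply this to $P_k$ and let $k\to\infty$.
\end{proof}

\section{Results on injectivity}

We keep the notation $a_n$, $F_n$ of the proof of Theorem~\ref{thGevrey}. The sum $\sum_nF_n$ is the value of the extension of $f$ to $\widehat K$ on the part of the curve $\{s=0\}$ lying over $E$. Flatness spreads first along this curve, and then to all of $K$.

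\begin{lemma}\label{lemWatson}
Suppose $\ka\ge1/2$. If $f\in A^\infty(K)$ is flat at $p$, then $\sum_nF_n(x)=0$ for $-1/4<x<0$.
\end{lemma}

\begin{proof}
By~(\ref{eqclj}), $\sum_nF_{n,j}=0$ for every $j$. We add the estimates~(\ref{eqRem}), with $h=1/2$, and use~(\ref{eqHartogs}) and $1/\ka\le2$. This gives
\begin{equation}\label{eqFlat}
\Big|\sum_nF_n(z)\Big|\le CJ!^2|z|^J,\qquad z\in E\cap\overline\Delta_{1/4},\ J\in\N_0 .
\end{equation}
Let $t=t_1+it_2$ with $t_1>2$. We claim that $z=-t^{-2}$ lies in $E$. Here $\xi=t_2^2-t_1^2$ and $|\eta|=2t_1|t_2|$. If $\xi>-1$, then $|t_2|>1$ and
$$
(1+\xi)^{1-\ka}\le|t_2|^{2-2\ka}\le|t_2|<|\eta|,
$$
so the claim follows from~(\ref{eqCusp}).

Hence $\Phi(t)=\sum_nF_n(-t^{-2})$ converges uniformly in $\{\re t>2\}$ and is holomorphic there. By~(\ref{eqFlat}), $|\Phi(t)|^{1/2}(|t|/2)^J/J!\le C^{1/2}2^{-J}$. Summing over $J$ we obtain $|\Phi(t)|\le4Ce^{-|t|}$, and Proposition~\ref{propPL}.(i) gives $\Phi=0$.
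\end{proof}

\begin{lemma}\label{lemDense}
Let $\al$ be irrational, and let $h_n$, $n\in\N_0$, be holomorphic in an annulus $\{r_1<|u|<r_2\}$, with $\sum_n\sup_u|h_n(u)||u|^{-n\al}<\infty$. If $\sum_nh_n(u)u^{-n\al}=0$ on an open subinterval of $(r_1,r_2)$, then every $h_n$ is zero.
\end{lemma}

\begin{proof}
The function $\sum_nh_n(e^t)e^{-n\al t}$ is holomorphic in the strip $\log r_1<\re t<\log r_2$, and so it vanishes there. Fix a real $t$ in the strip and evaluate at $t+2\pi ik$, $k\in\mathbb Z$. We see that the absolutely convergent Fourier series $\sum_nh_n(e^t)e^{-n\al t}e^{in\theta}$ vanishes at the points $\theta=-2\pi\al k$, which are dense modulo $2\pi$. Thus $h_n(e^t)=0$ for all $n$ and all such $t$.
\end{proof}

\begin{theo}\label{thInj}
If $\ka\ge1/2$ and $\al$ is irrational, the Borel map at $p$ is injective on $A^\infty(K_{\ka,\al})$.
\end{theo}

\begin{proof}
Let $f$ be flat. The annulus $\{1/2<|1+2z|<1\}$ is contained in $E_*$. By~(\ref{eqLeaf}) and Lemma~\ref{lemWatson}, we may apply Lemma~\ref{lemDense} to $h_n(u)=f_n((u-1)/2)$. As $D^\circ$ is connected, every $f_n$ is zero.
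\end{proof}

We can now state the main result.

\begin{coro}\label{corMain}
For every $m\ge2$ there are a compact set $K^{(m)}\subset\C^m$, diffeomorphic to a closed ball and bounded by a nonsingular real-analytic hypersurface, and a point $p^{(m)}\in K^{(m)}$ such that:
\begin{itemize}
\item[(i)] $p^{(m)}$ is a peak point. In particular, it is not interior to the polynomial hull of $K^{(m)}$, and this hull contains no nonconstant analytic disc through it.
\item[(ii)] The Borel map at $p^{(m)}$ is injective and not surjective, both on $A^\infty(K^{(m)})$ and on $P^\infty(K^{(m)})$.
\end{itemize}
Consequently, {\rm(I)} and {\rm(S)} are false in every dimension $m\ge2$.
\end{coro}

\begin{proof}
Take $K=K_{\ka,\al}$ with $\ka\ge1/2$ and $\al$ irrational. For $m=2$ we combine Lemmas~\ref{lemNoDisc} and~\ref{lemBall}, Proposition~\ref{propPeak}, and Theorems~\ref{thGevrey} and~\ref{thInj}.

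For $m>2$, let $w'\in\C^{m-2}$, replace $|w|^2$ by $|w|^2+|w'|^2$ in Definition~\ref{defK}, and put $p^{(m)}=(0,1,0)$. The first part of the proof of Lemma~\ref{lemBall} is unchanged. The projection $(z,w,w')\mapsto(z,w)$ maps $K^{(m)}$ onto $K$, and its fibre over $p$ is $\{p^{(m)}\}$. This gives (i).

If $f\in A^\infty(K^{(m)})$, all the functions $\partial_{w'}^\gamma f(z,w,0)$ belong to $A^\infty(K)$. The case $\gamma=0$ shows that the Borel map is not surjective. If $f$ is flat, all these functions are flat, hence zero. Then $f$ vanishes to infinite order at interior points, and so $f=0$.
\end{proof}

If a peak point is not required, Lemma~\ref{lemDense} alone gives simpler counterexamples to (I).

\begin{exam}\label{exReinhardt}
Let $\al>0$ be irrational, and put
$$
K_1=\bigcup_{r\in\{1/2,1,2\}}\{|z|\le r,\ |w|\le r^{-\al}\},\qquad K_2=\{|z|\le2,\ |w|\le2^\al,\ |z|^\al|w|\le1\}.
$$
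The set $K_1$ is semialgebraic and contained in $K_2$. The set $K_2$ is semianalytic, since its third inequality is redundant for $|z|\le1/2$. It is polynomially convex, since it is defined by plurisubharmonic functions in $\C^2$. Hence $(1,1)$ is a boundary point of both hulls.

Let $f\in A^\infty(K_i)$. By~(\ref{eqHartogs}) and the maximum principle, $\sum_n\sup|f_n(z)||z|^{-n\al}<\infty$, the suprema being taken over $1/2<|z|<2$. The function $\sum_nf_n(z)z^{-n\al}$ is holomorphic near $z=1$, and its Taylor series is obtained by substituting $w=z^{-\al}$ in the Taylor series of $f$ at $(1,1)$. By Lemma~\ref{lemDense}, the Borel map at $(1,1)$ is injective.
\end{exam}

\section{Kernels and test functions associated with $K$}\label{secKernels}

In this section $\ka<1/2$, and we fix $\rho$ with $\ka<\rho<1/2$. There is now room for a function which is holomorphic in a slit plane and decays faster than the barrier of the cusp.

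\begin{defi}
Our \emph{kernel} is the function
$$
W(u)=\exp\big(1-(1-u)^\rho\big),\qquad u\in\C\setminus[1,\infty).
$$
Its Taylor coefficients at the origin are denoted by $W_j$.
\end{defi}

\begin{lemma}\label{lemKernel}
One has $|W(u)|\le\exp\big(1-\cos(\pi\rho)|1-u|^\rho\big)$, and $\rho4^{-j}\le W_j\le e$ for $j\in\N_0$.
\end{lemma}

\begin{proof}
The first estimate holds because $|\arg(1-u)|<\pi$. Next, $1-(1-u)^\rho=\sum_{j\ge1}\omega_ju^j$, where $\omega_1=\rho$ and $\omega_{j+1}/\omega_j=(j-\rho)/(j+1)\ge1/4$. So $W_0=1$, $W_j\ge\omega_j\ge\rho4^{-j}$ for $j\ge1$, and $\sum_jW_j=\lim_{u\to1^-}W(u)=e$.
\end{proof}

For $\tau>0$, the singularities of $W(\tau z)$ lie outside $E$. We shall remove them by means of a weight which is positive there. Fix a disc $U$ centred at $0$ which contains all points at distance at most $1$ from $D$, and put
$$
T_\tau=\{z\in U:\ \dist(z,[1/\tau,\infty))\le\tau^{-2}\}.
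$$
For $\tau\ge2$, the points of $T_\tau$ satisfy $|z|\ge1/(2\tau)$ and $|\arg z|\le2/\tau$.

\begin{lemma}\label{lemWeight}
There are $B\ge2$, $c_0>0$ and a Lipschitz subharmonic function $\phi\ge0$ in $U$ such that:
\begin{itemize}
\item[(i)] $\phi\le\eps g^2/2$ and $\phi(z)\le\exp(-|z|^{-\ka})$ in $U$.
\item[(ii)] $\phi\ge\frac12c_0\exp(-2B\tau^\ka)$ on $T_\tau$, for all large $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega=\{z\in U\setminus(-\infty,0]:|\im z^{-\ka}|<\pi/(2B)\}$. If $z=re^{i\theta}\in\Omega$, with $|\theta|<\pi$, then $|\sin\ka\theta|\ge2\ka|\theta|/\pi$ gives $|\theta|\le\pi^2r^\ka/(4\ka B)$. We fix $B\ge2$ so large that $|\theta|\le\min(\pi/3,r^\ka/4)$ in $\Omega$. Then, in $\Omega$,
$$
\xi\ge\frac1{2r},\qquad|\eta|\le\frac{r^{\ka-1}}4\le\frac12(1+\xi)^{1-\ka},\qquad 4|1+2z|^2-1\ge3 .
$$
By~(\ref{eqq}), it follows that $g\ge r^{4d}$ in $\Omega$.

Define $\phi=c_0\re\exp(-Bz^{-\ka})$ in $\Omega$ and $\phi=0$ in $U\setminus\Omega$. In $\Omega$ we have $\re z^{-\ka}\ge r^{-\ka}/2$, hence $0<\phi\le c_0\exp(-r^{-\ka})$. So (i) holds if $c_0$ is small. The function $\phi$ is continuous, nonnegative, and harmonic with bounded gradient where it is positive. Therefore it is subharmonic and Lipschitz.

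On $T_\tau$ we have $|z^{-\ka}|\le2\tau^\ka$ and $|\im z^{-\ka}|\le4\tau^{\ka-1}$. The last quantity is less than $\pi/(3B)$ for large $\tau$, which gives (ii).
\end{proof}

\begin{prop}\label{propTest}
There are positive constants $\tau_0,c,C$ and $C_N$, $N\in\N_0$, with the following property. For every $\tau\ge\tau_0$ and every integer $n\ge\exp(3B\tau^\ka)$ there is $f\in A^\infty(K)$ such that $\|f\|_{K,N}\le C_Nn^{N+1}$ for all $N$, and
$$
\B f=e^{ns}\sum_{j=0}^\infty(W_j\tau^j+\delta_j)z^j,\qquad|\delta_j|\le Ce^{-c\tau^\rho}\big(2(\log n)^{1/\ka}\big)^{j+1}.
$$
\end{prop}

\begin{proof}
All constants will be independent of $\tau$ and $n$. Let $\beta\in[0,1)$ be such that $n\al+\beta\in\N$. Take a smooth function $\chi$, with $0\le\chi\le1$ and $|\nabla\chi|\le C\tau^2$, which has compact support in $\Delta_{1/4}\setminus[1/\tau,\infty)$ and equals $1$ on $\Delta_{1/8}\setminus T_\tau$. Then
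$$
v(z)=\chi(z)(1+2z)^{-\beta}W(\tau z)
$$
is smooth in $\C$ and bounded by $2e$, and $\partial v/\partial\bar z=0$ in $\Delta_{1/8}\setminus T_\tau$.

On $T_\tau$ we have $n\phi\ge\frac12c_0\exp(B\tau^\ka)\ge\tau$, if $\tau_0$ is large. At the points of the support of $\chi$ with $|z|\ge1/8$, Lemma~\ref{lemKernel} gives $|W(\tau z)|\le\exp(1-\cos(\pi\rho)(\tau/8-1)^\rho)$. Consequently $|\partial v/\partial\bar z|\,e^{-n\phi}\le Ce^{-c\tau^\rho}$ in $U$, for some $c>0$. Theorem~\ref{thHormander} provides $v_1$ such that $u=v-v_1$ is holomorphic in $U$ and
\begin{equation}\label{eqL2}
\|v_1e^{-n\phi}\|_{L^2(U)}\le Ce^{-c\tau^\rho},\qquad\|ue^{-n\phi}\|_{L^2(U)}\le C .
\end{equation}
As $\phi$ is Lipschitz, the mean value inequality on discs of radius $1/n$ gives $|u(z)|\le Cne^{n\phi(z)}$ whenever $\dist(z,D)\le1/n$.

Put $f(z,w)=u(z)(1+2z)^{n\al+\beta}w^n$, which is holomorphic in $U\times\C$. The function $e^\phi\Psi$ is at most $1$ on $K$, by~(\ref{eqPsi}) and Lemma~\ref{lemWeight}.(i). It is Lipschitz near $K$, because $\al\ge1$. So, on every bidisc of radius $1/n$ centred at a point of $K$,
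$$
|f|\le Cn(e^\phi\Psi)^n\le Cn(1+C/n)^n\le Cn .
$$
The bounds for $\|f\|_{K,N}$ follow from Cauchy's inequalities.

Finally, let $\sigma=(\log n)^{-1/\ka}\le1/(2\tau)$. In $\Delta_\sigma$ we have $\chi=1$ and $n\phi\le1$. Hence $v_1$ is holomorphic there, and~(\ref{eqL2}) gives $|v_1|\le C\sigma^{-1}e^{-c\tau^\rho}$ in $\Delta_{\sigma/2}$. Near $p$,
$$
f=e^{ns}\big(W(\tau z)-(1+2z)^\beta v_1(z)\big),
$$
and Cauchy's inequalities in $\Delta_{\sigma/2}$ give the bound for $\delta_j$.
\end{proof}

\section{The range and the kernel of the Borel map}

We now show that the Gevrey condition in Theorem~\ref{thGevrey} is the only restriction on the Taylor series exactly when the cusp is wide enough.

\begin{theo}[Borel--Ritt--Gevrey theorem for $K_{\ka,\al}$]\label{thBRG}
For every $\al\ge1$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\ka<1/2$.
\item[(ii)] The Borel map at $p$ sends $A^\infty(K_{\ka,\al})$ onto $\G$.
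\end{itemize}
\end{theo}

\begin{proof}
(i)$\implies$(ii) Fix $N\in\N$, and let $\mathcal L$ be the set of continuous linear functionals $L$ on $\G$ such that
$$
|L(\B f)|\le\|f\|_{K,N},\qquad f\in A^\infty(K).
$$
By Theorem~\ref{thSurj}, it suffices to prove that $\mathcal L$ is bounded in one of the norms $\|\cdot\|_M$.

Let $L\in\mathcal L$ have coefficients $\lambda_{l,j}$, and let $M$ be such that $\|L\|_M<\infty$. Below, $C_M$ denotes constants which may depend on $M$ and $N$, but not on $L$ or $\tau$. We associate with $L$ the entire functions
$$
\Theta_l(\tau)=\sum_{j=0}^\infty\lambda_{l,j}W_j\tau^j,\qquad0\le l\le M .
$$
By Lemma~\ref{lemKernel} and~(\ref{eqSum}),
\begin{equation}\label{eqOrder}
|\Theta_l(\tau)|\le e\|L\|_M\exp\big((M|\tau|)^\ka/\ka\big),\qquad\tau\in\C .
\end{equation}
We apply $L\circ\B$ to the function given by Proposition~\ref{propTest}. Using~(\ref{eqSum}) to sum the terms containing $\delta_j$, we find that for $\tau\ge\tau_0$ and $n\ge\exp(3B\tau^\ka)$,
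$$
\Big|\sum_{l=0}^Mn^l\Theta_l(\tau)\Big|\le C_Nn^{N+1}+C_M\|L\|_M\,n^{C_M}e^{-c\tau^\rho}.
$$
Let $n_\tau=\lceil\exp(3B\tau^\ka)\rceil$, and take $n=kn_\tau$ for $k=1,\dots,M+1$. As $\rho>\ka$, the factor $n^{C_M}e^{-c\tau^\rho}$ is then bounded uniformly in $\tau$. Inverting the Vandermonde matrix $(k^l)$, we get
\begin{equation}\label{eqRay}
|\Theta_l(\tau)|\le C_M(1+\|L\|_M)\,n_\tau^{N+1-l},\qquad\tau\ge\tau_0 .
\end{equation}

If $l>N+1$, then $\Theta_l$ tends to $0$ along the positive axis. By~(\ref{eqOrder}), Proposition~\ref{propPL}.(ii) with $a=0$, and Liouville's theorem, $\Theta_l=0$. Since $W_j\ne0$, this means that $\lambda_{l,j}=0$ for all $j$.

If $l\le N+1$, we use~(\ref{eqRay}) for $\tau\ge\tau_0$ and~(\ref{eqOrder}) for $0\le\tau\le\tau_0$. Proposition~\ref{propPL}.(ii) gives
$$
|\Theta_l(\tau)|\le C_M(1+\|L\|_M)\exp(a'|\tau|^\ka),\qquad\tau\in\C,\qquad a'=\frac{3B(N+1)}{\cos\pi\ka}.
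$$
Cauchy's inequality on the circle $|\tau|=j^{1/\ka}$ and Lemma~\ref{lemKernel} then yield
$$
|\lambda_{l,j}|\le C_M(1+\|L\|_M)(4e^{a'})^jj!^{-1/\ka}.
$$
Fix an integer $M_0\ge\max(N+1,4e^{a'})$. It does not depend on $M$ or $L$, and we have proved that
\begin{equation}\label{eqGain}
\|L\|_{M_0}\le C_M(1+\|L\|_M),\qquad L\in\mathcal L,\ M\in\N .
\end{equation}
In particular, $\|L\|_{2M_0}\le\|L\|_{M_0}<\infty$ for every $L\in\mathcal L$.

Suppose that $\|L_i\|_{2M_0}\to\infty$ for some sequence $L_i\in\mathcal L$. By~(\ref{eqGain}), the functionals $L_i/\|L_i\|_{2M_0}$ are bounded in $\|\cdot\|_{M_0}$. So a subsequence converges coefficientwise. It also converges in $\|\cdot\|_{2M_0}$, because only finitely many $l$ occur and the ratio of the two weights is $2^{-j}$. Its limit $L$ satisfies $\|L\|_{2M_0}=1$ and $L\circ\B=0$.

Given $j,n\in\N_0$, let $P_k$ be the Taylor polynomials at $0$ of $z^j(1+2z)^{n\al}$. They converge uniformly on $\overline\Delta_{1/4}$, and therefore
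$$
\B(P_k(z)w^n)=P_k(z)(1+2z)^{-n\al}e^{ns}\longrightarrow z^je^{ns}\qquad\text{in }\G .
$$
Thus the coefficients of $L$ satisfy $\sum_l\lambda_{l,j}n^l=0$ for all $j$ and $n$. The sum is finite, so $L=0$. This contradiction shows that $\mathcal L$ is bounded in $\|\cdot\|_{2M_0}$.

(ii)$\implies$(i) Suppose that (ii) holds and $\ka\ge1/2$. The functional $f\mapsto\sum_nF_n(-1/8)$ is continuous on $A^\infty(K)$, by~(\ref{eqLeaf}) and~(\ref{eqHartogs}). It vanishes on flat functions, by Lemma~\ref{lemWatson}. By the open mapping theorem, it equals $L\circ\B$ for some continuous functional $L$ on $\G$. Taking $f=z^j$ we obtain $8^{-j}\le CM^jj!^{-1/\ka}$ for some $C$, $M$ and all $j$, which is impossible.
\end{proof}

\begin{coro}[Watson's lemma for $K_{\ka,\al}$]\label{corWatson}
The following statements are equivalent:
\begin{itemize}
\item[(i)] The Borel map at $p$ is injective on $A^\infty(K_{\ka,\al})$.
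\item[(ii)] $\ka\ge1/2$ and $\al$ is irrational.
\end{itemize}
\end{coro}

\begin{proof}
That (ii) implies (i) is Theorem~\ref{thInj}.

If $\al=k/n$ with $k,n\in\N$, the polynomial $P=(1+2z)^kw^n$ satisfies $P(p)=1$, $|P|\le1$ on $K$ and $|P|<1$ in $K^\circ$. Then $\exp(-(1-P)^{-1/2})$ is a nonzero flat element of $A^\infty(K)$.

If $\ka<1/2$ and $\B$ were injective, it would be an isomorphism of $A^\infty(K)$ onto $\G$, by Theorem~\ref{thBRG}. But $A^\infty(K)$ has a continuous norm, whereas $\G$ has none, since $|s^{M+1}|_M=0$ for every $M$.
\end{proof}

\begin{rema}
\begin{itemize}
\item[(i)] Neither criterion is restored by asking for semialgebraic sets. For (S), take $K_{\ka,1}$. For (I), take the set $K_1$ of Example~\ref{exReinhardt}.
\item[(ii)] The set $K_2$ of Example~\ref{exReinhardt} shows that (I) also fails for polynomially convex semianalytic sets. We do not know whether (S) holds for polynomially convex subanalytic sets.
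\item[(iii)] By Theorem~\ref{thCR}, the failure of (S) persists for germs. Our counterexamples to (I), on the other hand, use the whole compact set. Indeed, $\re s\le0$ on $K$ near $p$, so $\exp(-(-s)^{-1/2})$ is a nonzero flat germ. We do not know whether the analogue of (I) holds for germs of subanalytic sets.
\end{itemize}
\end{rema}

\end{document}
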